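\documentclass[a4paper, 11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hc}{{\sf H}}
\newcommand{\Hom}{{\sf Hom}}
\newcommand{\Act}{{\sf Act}}
\newcommand{\Fib}{{\sf Fib}}
\newcommand{\Tor}{{\sf Tors}}
\newcommand{\Met}{{\sf Met}}
\newcommand{\PMet}{{\sf PMet}}
\newcommand{\Aut}{{\sf Aut}}
\newcommand{\core}{{\sf core}}
\newcommand{\id}{{\rm id}}
\newcommand{\too}{\longrightarrow}

\title{A short proof of the classification of metric fibrations}
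\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Leinster's {\it metric fibrations} were classified by Asao in terms of metric actions, torsors, a metric fundamental group and a \v{C}ech cohomology. We give a short and self-contained proof of all these equivalences. Torsors and fibrations with a prescribed fiber, bounded or not, are treated by one change of coordinates. The \v{C}ech cocycle equation is solved in closed form, so that no gluing is needed. The same proof describes the whole category of metric fibrations, non-invertible morphisms included, by actions of the fundamental group on metric spaces.
\end{abstract}

\section{Introduction}

{\it Metric fibrations} are a class of maps between metric spaces for which Leinster proved a product formula for magnitude (Theorem 2.3.11 of \cite{Le}). They belong to Lawvere's picture of metric spaces as enriched categories \cite{La}, where they play the part of Grothendieck fibrations \cite{A0}. Their magnitude homology was computed in \cite{ATY}, and Kamiyama \cite{Ka} showed that over locally finite metric graphs they are all products. Over other bases they can be twisted. For example, the graphs $K_3\times K_2$ and $K_{3,3}$ both fiber over $K_3$ with fiber $K_2$.

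Asao \cite{A} classified metric fibrations over an arbitrary metric space $X$. For a metric group $\G$ and a metric space $Y$, his main results give equivalences of categories
\begin{gather*}
\Met_X\simeq \Fib_X, \qquad \PMet_X^{\Aut Y}\simeq \core\,\Fib_X^Y,\\
\Tor_X^\G\simeq \PMet_X^\G\simeq \Hom(\pi_1^m(X,o),\G)\simeq \Hc^1(X;\G).
\end{gather*}
These are Theorems 1.1--1.3, 1.5 and 1.6 of \cite{A}, with Propositions 6.17 and 6.18 there covering unbounded $Y$. In this paper, we prove all of them directly from the definitions, in four steps.

The first step compares fibrations with {\it metric actions}, which are systems of transport maps between fibers. The axioms of an action turn out to be the axioms of a metric, written out for a single formula.

\begin{thm}[Proposition \ref{metfib}]
The Grothendieck construction is an equivalence $\Met_X\simeq\Fib_X$.
\end{thm}

Actions make sense with values in any {\it metrized category} $\C$, and they form a category $\Act_X(\C)$. Both $\Met_X$ and $\PMet_X^\G$ are of this form. The second step classifies actions by their holonomy.

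\begin{thm}[Proposition \ref{holonomy}]
For every metrized category $\C$ and every $o\in X$, we have $\Act_X(\C)\simeq\Hom(\pi_1^m(X,o),\C)$. In particular, we have $\PMet_X^\G\simeq\Hom(\pi_1^m(X,o),\G)$ for every extended metric group $\G$.
\end{thm}

In the third step, we let a group $K$ act on the fiber $Y$ and choose equivariant coordinates on all fibers (Proposition \ref{coord}). The cases $K=1$ and $K=Y=\G$ are the two halves of the following.

\begin{thm}[Corollaries \ref{fiber} and \ref{torsor}]
For every metric space $Y$ and every metric group $\G$, the Grothendieck construction gives equivalences
\[
\PMet_X^{\Aut Y}\simeq\core\,\Fib_X^Y,\qquad \PMet_X^\G\simeq\Tor_X^\G.
\]
\end{thm}

The last step is pure algebra. Every cocycle has the form $a_{xyz}=u_{yx}^{-1}u_{yz}$, and its action is $F_{xy}=u_{xy}u_{yx}^{-1}$.

\begin{thm}[Proposition \ref{cech}]
For every extended metric group $\G$, we have $\Hc^1(X;\G)\simeq\PMet_X^\G$.
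\end{thm}

We now compare this with \cite{A}, which contains the only other proof we know. The first two steps streamline known arguments. The description of a fibration by transport maps goes back to Leinster (see the discussion after Theorem 2.3.11 of \cite{Le}) and to \cite{A0}, and our one-line form of the lifting condition is also used in \cite{Ka}. The holonomy argument is that of Proposition 5.15 of \cite{A}, carried out for a general target. It is modeled on the classical treatment of coverings and voltage graphs \cite{GT}. Metrized categories are taken from \cite{AS, Ku}.

The main savings come from the last two steps. Proposition \ref{coord} replaces Section 5.1 and Sections 6.1--6.3 of \cite{A}. We do not need to rebuild a metric group from a torsor, to introduce the functor $\widehat{(-)}^{x_0}$ and its image categories, or to separate bounded from unbounded fibers. Proposition \ref{cech} replaces Section 7 of \cite{A}, where a space is glued from a cocycle, its metric is verified, and cocycles are recovered from local sections. The monoidal adjunctions between graphs and metric spaces in Section 2 of \cite{A} are not needed either. Finally, the choice $\C=\Met$ classifies all morphisms of fibrations, not only the invertible ones (Corollary \ref{all}).

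\section{Conventions}

In this section, we fix our terminology. Numbered references to \cite{A} follow the arXiv version. They serve only for comparison, and no result of \cite{A} is used.

\subsection{Metric spaces}

Distances are finite, except that an {\it extended} metric may take the value $\infty$. An {\it isometry} is a distance preserving bijection, and $\Met$ is the category of metric spaces and $1$-Lipschitz maps. Throughout, $X$ is a metric space, and for $x,y,z\in X$ we put
\[
\delta(x,y,z)=d(x,y)+d(y,z)-d(x,z).
\]

\subsection{Categories}

We write $\core\,\C$ for the subcategory of all isomorphisms in $\C$. We assume the axiom of choice, so that a fully faithful and essentially surjective functor is an equivalence.

\begin{df}
A {\it metrized category} is a category with an extended metric on each hom-set, such that composition with a fixed morphism on either side is $1$-Lipschitz.
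\end{df}

Composition with an isomorphism then preserves distances.

\begin{eg}
\begin{enumerate}
\item The category $\Met$ is metrized by $d(f,g)=\sup_a d(fa,ga)$, where $\sup\emptyset=0$.
\item An {\it extended metric group} is a group $\G$ with a bi-invariant extended metric. Equivalently, $d(gh,g'h')\le d(g,g')+d(h,h')$ always holds. We regard $\G$ as a metrized category with one object, and we call it a {\it metric group} if its distances are finite. The norm $|g|=d(g,e)$ is invariant under conjugation.
\item The isometries of a metric space $Y$ form an extended metric group $\Aut Y$ with the distance of (1). It is a metric group if $Y$ is bounded.
\end{enumerate}
\end{eg}

\begin{df}
Let $\Pi$ be a metric group and $\C$ a metrized category. An object of $\Hom(\Pi,\C)$ is an object $Y$ of $\C$ with a $1$-Lipschitz monoid homomorphism $\varphi:\Pi\too\C(Y,Y)$. A morphism $(Y,\varphi)\too(Y',\varphi')$ is a morphism $h:Y\too Y'$ such that $h\varphi(g)=\varphi'(g)h$ for all $g\in\Pi$.
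\end{df}

Thus $\Hom(\Pi,\G)$ is the groupoid of $1$-Lipschitz homomorphisms and conjugations, as in \cite{A}.

\section{$\Act_X(\Met)\simeq\Fib_X$}

In this section, we show that a metric action carries exactly the data of a metric fibration.

\begin{df}
Let $\C$ be a metrized category. An {\it action} $F$ of $X$ in $\C$ consists of objects $F_x$ and morphisms $F_{xy}:F_y\too F_x$ such that, for all $x,y,z\in X$,
\begin{gather}
F_{xx}=\id,\qquad F_{xy}F_{yx}=\id, \tag{A1}\label{A1}\\
d(F_{xy}F_{yz},F_{xz})\le\delta(x,y,z). \tag{A2}\label{A2}
\end{gather}
A morphism $\theta:F\too F'$ is a family of morphisms $\theta_x:F_x\too F'_x$ with $\theta_xF_{xy}=F'_{xy}\theta_y$. This defines a category $\Act_X(\C)$. We put
\[
\Met_X=\Act_X(\Met),\qquad \PMet_X^\G=\Act_X(\G).
\]
\end{df}

These are the categories of Definitions 3.1, 5.1 and 6.16 of \cite{A}. Our $F_{xy}$ is written $F_{yx}$ there, and an element of $\G$ is identified with its left multiplication. Note that $\theta$ is invertible as soon as every $\theta_x$ is.

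\begin{df}
A map $\pi:E\too X$ of metric spaces, with fibers $E_x$, is a {\it metric fibration} if for all $x,y\in X$ and $b\in E_y$ there is a point $T_{xy}b\in E_x$ such that
\begin{equation}\label{lift}
d(a,b)=d(x,y)+d(a,T_{xy}b)\qquad\text{for all }a\in E_x.
\end{equation}
Metric fibrations and $1$-Lipschitz maps over $X$ form the category $\Fib_X$.
\end{df}

Equation \eqref{lift} forces $\pi$ to be $1$-Lipschitz. It also shows that $T_{xy}b$ is the unique point of $E_x$ nearest to $b$, at distance $d(x,y)$. So it is equivalent to the lifting conditions in Definition 3.2 of \cite{A}.

\begin{lem}\label{formula}
Let $F_x$ be metric spaces and $F_{xy}:F_y\too F_x$ arbitrary maps. On the disjoint union $E(F)=\coprod_xF_x$, put
\begin{equation}\label{D}
D(a,b)=d(x,y)+d(a,F_{xy}b)\qquad(a\in F_x,\ b\in F_y).
\end{equation}
Then $D$ is a metric extending those of the $F_x$ if and only if $F\in\Met_X$.
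\end{lem}

\begin{proof}
The function $D$ extends the given metrics if and only if all $F_{xx}=\id$. In that case it vanishes exactly on the diagonal.

Symmetry of $D$ means that $d(a,F_{xy}b)=d(F_{yx}a,b)$ always holds. This is true if $F_{xy}$ and $F_{yx}$ are mutually inverse isometries. Conversely, the substitution $a=F_{xy}b$ gives $F_{yx}F_{xy}=\id$, and then $a=F_{xy}b'$ shows that $F_{xy}$ preserves distances.

Assume these conditions. For $a\in F_x$, $b\in F_y$ and $c\in F_z$, we have
\begin{align*}
&D(a,b)+D(b,c)-D(a,c)\\
&\quad=\delta(x,y,z)+d(a,F_{xy}b)+d(F_{xy}b,F_{xy}F_{yz}c)-d(a,F_{xz}c)\\
&\quad\ge\delta(x,y,z)-d(F_{xy}F_{yz}c,F_{xz}c),
\end{align*}
with equality when $b=F_{yz}c$ and $a=F_{xy}b$. Hence the triangle inequality for $D$ is equivalent to \eqref{A2}.
\end{proof}

For $F\in\Met_X$, the projection $E(F)\too X$ is a metric fibration by \eqref{D}. It is called the {\it Grothendieck construction} of $F$.

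\begin{prop}\label{metfib}
The assignment $F\mapsto E(F)$, $\theta\mapsto\coprod_x\theta_x$ is an equivalence $\Met_X\too\Fib_X$.
\end{prop}

\begin{proof}
By \eqref{lift} and Lemma \ref{formula}, the maps $T_{xy}$ of a fibration $E$ form an action $T$, and $E$ is canonically isomorphic to $E(T)$. A map $E(F)\too E(F')$ over $X$ is a family of maps $\theta_x:F_x\too F'_x$. It is $1$-Lipschitz if and only if
\[
d(\theta_xa,F'_{xy}\theta_yb)\le d(a,F_{xy}b)\qquad(a\in F_x,\ b\in F_y).
\]
This holds for every morphism of actions. Conversely, the case $x=y$ says that $\theta_x$ is $1$-Lipschitz, and the case $a=F_{xy}b$ gives $\theta_xF_{xy}=F'_{xy}\theta_y$.
\end{proof}

\section{$\Act_X(\C)\simeq\Hom(\pi_1^m(X,o),\C)$}

In this section, we fix a point $o\in X$, recall Asao's fundamental group, and classify actions by their holonomy.

\subsection{The fundamental group}

\begin{df}[Definition 4.6 of \cite{A}]
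A {\it loop} is a tuple $p=(x_0,\dots,x_n)$ in $X$ with $n\ge1$ and $x_0=x_n=o$. A {\it move} deletes or inserts one interior entry:
\[
(\dots,x,y,z,\dots)\longleftrightarrow(\dots,x,z,\dots).
\]
Its {\it cost} is $\delta(x,y,z)$ if $x\ne z$, and $0$ if $x=z$. The infimum of the total costs of sequences of moves from $p$ to $q$ is a finite pseudometric on loops. Identifying loops at distance $0$ gives the metric space $\pi_1^m(X,o)$, whose points we write as $[p]$.
\end{df}

Removing a repeated entry costs nothing, and neither does removing a backtrack $x,y,x$. We multiply loops by concatenation:
\[
(o,\dots,x,o)(o,y,\dots,o)=(o,\dots,x,o,y,\dots,o).
\]
A move in either factor is a move of the same cost in the product. Hence this associative product descends to $\pi_1^m(X,o)$ and is $1$-Lipschitz in each variable. The free moves show that $[o,o]$ is a unit and that reversing a loop gives its inverse. So $\pi_1^m(X,o)$ is a metric group.

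\begin{rem}
The formula displayed in Lemma 4.7 of \cite{A} omits the middle entry $o$. It has to be kept, because $[o,x,o]=[o,y,o]=e$, while $[o,x,y,o]$ can be non-trivial (Example \ref{cycle} with $n=3$).
\end{rem}

\subsection{Holonomy}

\begin{prop}\label{holonomy}
For every metrized category $\C$, the categories $\Act_X(\C)$ and $\Hom(\pi_1^m(X,o),\C)$ are equivalent.
\end{prop}

\begin{proof}
For an action $F$ and a loop $p=(x_0,\dots,x_n)$, put
\[
F(p)=F_{x_0x_1}\cdots F_{x_{n-1}x_n}:F_o\too F_o.
\]
A move exchanges $F_{xy}F_{yz}$ with $F_{xz}$. So it changes $F(p)$ by at most its cost, by \eqref{A2} if $x\ne z$ and by \eqref{A1} if $x=z$. Hence $\varphi_F[p]=F(p)$ is a well-defined $1$-Lipschitz homomorphism. A morphism $\theta:F\too F'$ satisfies $\theta_oF(p)=F'(p)\theta_o$, so we have a functor $F\mapsto(F_o,\varphi_F)$, $\theta\mapsto\theta_o$.

For the inverse, put $\gamma_{xy}=[o,x,y,o]$. Removing the backtracks through $o$ gives
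\begin{equation}\label{telescope}
\gamma_{x_0x_1}\cdots\gamma_{x_{n-1}x_n}=[o,x_0,\dots,x_n,o]
\end{equation}
for arbitrary points $x_0,\dots,x_n$. Therefore $\gamma_{xx}=\gamma_{xy}\gamma_{yx}=e$, and $\gamma_{xy}\gamma_{yz}=[o,x,y,z,o]$ is one move away from $\gamma_{xz}$, at cost at most $\delta(x,y,z)$. So every $(Y,\varphi)$ gives an action $F^\varphi$ with $F^\varphi_x=Y$ and $F^\varphi_{xy}=\varphi(\gamma_{xy})$. A morphism $h$ gives the constant family $\theta_x=h$.

By \eqref{telescope}, we have $\varphi_{F^\varphi}=\varphi$, so one composite of these functors is the identity. For the other, the isomorphisms $F_{xo}:F_o\too F_x$ satisfy
\[
F_{xo}\,\varphi_F(\gamma_{xy})=F_{xo}F_{ox}F_{xy}F_{yo}=F_{xy}F_{yo}.
\]
Thus they form an isomorphism $F^{\varphi_F}\too F$. It is natural in $F$ because $\theta_xF_{xo}=F'_{xo}\theta_o$.
\end{proof}

Taking $\C=\G$ gives $\PMet_X^\G\simeq\Hom(\pi_1^m(X,o),\G)$. Taking $\C=\Met$ and using Proposition \ref{metfib} gives the following.

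\begin{cor}\label{all}
The functor $E\mapsto E_o$ is an equivalence from $\Fib_X$ to the category of metric spaces with a left isometric action of $\pi_1^m(X,o)$ satisfying $d(ga,a)\le|g|$, and equivariant $1$-Lipschitz maps. \qed
\end{cor}

\subsection{Example}

The following recovers the computation in Proposition 5.16 of \cite{A}. It plays no part in the proof of the classification.

\begin{eg}\label{cycle}
Let $X=\Z/n\Z$ be the cycle graph $C_n$ with $n\ge3$, and let $o=0$. Inserting shortest paths and removing backtracks are free, so $\pi_1^m(C_n,0)$ is generated by $c=[0,1,\dots,n-1,0]$. If $n=2m$, then $c=[0,m,0]=e$.

If $n=2m+1$, then $c=[0,m,m+1,0]$, and deleting $m+1$ shows that $|c|\le1$. Let $nF_{xy}$ be the integer in $[-m,m]$ congruent to $y-x$. For a triangle of perimeter $P\le 3m$, the sum $F_{xy}+F_{yz}+F_{zx}$ is an integer of absolute value at most $P/n<2$. If it is non-zero, then $P\ge n$ and $\delta(x,y,z)=P-2d(x,z)\ge1$. So $F$ is an action in $(\R,+)$ with $\varphi_F(c)=1$. Hence $|c^k|=|k|$, and the group is $\Z$ with its usual metric.

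By Corollary \ref{all}, fibrations over an odd cycle with fiber $Y$ correspond to conjugacy classes of isometries of $Y$ that move each point by at most $1$. There is one non-trivial class for $Y=K_2$, and there are two for $Y=K_3$. So the bound of one non-trivial fibration stated in \cite{A} should be read as referring to the fiber $K_2$.
\end{eg}

\section{Classification of fibrations with a given fiber}

In this section, we treat torsors and fibrations with a prescribed fiber together.

\begin{df}
Let $K$ be a group. A {\it $K$-space} is a metric space with a right action of $K$ by isometries. A {\it $K$-fibration} is a metric fibration whose total space is a $K$-space with $K$-invariant fibers. For a $K$-space $Y$, we use the following notation.
\begin{enumerate}
\item $\Aut_KY\subset\Aut Y$ is the extended metric group of equivariant isometries.
\item $\Fib_X^{K,Y}$ is the category of $K$-fibrations whose fibers are equivariantly isometric to $Y$, and equivariant morphisms of fibrations.
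\end{enumerate}
\end{df}

\begin{prop}\label{coord}
The Grothendieck construction gives an equivalence
\[
\PMet_X^{\Aut_KY}\too\core\,\Fib_X^{K,Y}.
\]
\end{prop}

\begin{proof}
An action $F$ in $\Aut_KY$ is an object of $\Met_X$ with all $F_x=Y$ and all $F_{xy}$ equivariant. By \eqref{D}, the fiberwise action of $K$ makes $E(F)$ a $K$-fibration. By Proposition \ref{metfib}, the equivariant isomorphisms $E(F)\too E(F')$ are exactly the families $\theta_x\in\Aut_KY$ with $\theta_xF_{xy}=F'_{xy}\theta_y$. So the functor is fully faithful.

Now let $E\in\Fib_X^{K,Y}$. Each element of $K$ acts as a morphism of fibrations, so it commutes with the maps $T_{xy}$ by Proposition \ref{metfib}. Choose equivariant isometries $\iota_x:Y\too E_x$, and put $F_{xy}=\iota_x^{-1}T_{xy}\iota_y\in\Aut_KY$. Then $F$ inherits \eqref{A1} and \eqref{A2} from $T$, and the $\iota_x$ give an equivariant isomorphism $E(F)\too E$.
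\end{proof}

For trivial $K$, the category $\Fib_X^{K,Y}$ is the full subcategory $\Fib_X^Y\subset\Fib_X$ of fibrations with fibers isometric to $Y$.

\begin{cor}\label{fiber}
For every metric space $Y$, we have $\PMet_X^{\Aut Y}\simeq\core\,\Fib_X^Y$. \qed
\end{cor}

Next, let a metric group $\G$ act on itself by right multiplication. The category of {\it $\G$-torsors} is $\Tor_X^\G=\Fib_X^{\G,\G}$. This agrees with Definitions 5.5 and 5.7 of \cite{A}. Indeed, the requirement there is that $\G$ act freely and transitively on each fiber and that the metric $d(ag,ah)$ induced on $\G$ be the given one. This says that the orbit maps $g\mapsto ag$ are isometries onto the fibers.

\begin{cor}\label{torsor}
For every metric group $\G$, the Grothendieck construction gives $\PMet_X^\G\simeq\Tor_X^\G$.
\end{cor}

\begin{proof}
An equivariant map $f:\G\too\G$ is the left multiplication by $f(e)$. By bi-invariance it is an isometry, and $\Aut_\G\G=\G$ as metric groups. In particular, a morphism of torsors is an isometry on each fiber, so it is invertible by Proposition \ref{metfib}. Thus $\Tor_X^\G$ is its own core, and Proposition \ref{coord} applies.
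\end{proof}

\section{Cohomological description}

In this section, $\G$ is an extended metric group. We identify the \v{C}ech cohomology by solving its defining equations.

\begin{df}[Definition 7.2 of \cite{A}]
An object of $\Hc^1(X;\G)$, or {\it cocycle}, is a family $(a_{xyz})\in\G^{X^3}$ such that
\begin{gather}
a_{xyz}a_{zyw}=a_{xyw}, \tag{C1}\label{C1}\\
|a_{xyz}a_{yzx}a_{zxy}|\le\min\{\delta(x,y,z),\delta(y,z,x),\delta(z,x,y)\}. \tag{C2}\label{C2}
\end{gather}
A morphism $f:a\too b$ is a family $(f_{xy})\in\G^{X^2}$ with $a_{xyz}f_{yz}=f_{xy}b_{xyz}$. Composition is given by $(f'\circ f)_{xy}=f_{xy}f'_{xy}$.
\end{df}

\begin{prop}\label{cech}
We have an equivalence $\Hc^1(X;\G)\too\PMet_X^\G$ that sends $a$ to $F^a_{xy}=a_{xxy}a_{yyx}^{-1}$ and $f$ to $\theta_x=f_{xx}^{-1}$.
\end{prop}

\begin{proof}
{\it Objects.} If $a$ satisfies \eqref{C1}, put $u_{xy}=a_{xxy}$. The instance $a_{yyx}a_{xyz}=a_{yyz}$ of \eqref{C1} gives
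\begin{equation}\label{solve}
a_{xyz}=u_{yx}^{-1}u_{yz},\qquad u_{xx}=e.
\end{equation}
Conversely, any family $u$ with $u_{xx}=e$ defines by \eqref{solve} a solution of \eqref{C1} with $a_{xxy}=u_{xy}$. The family $F_{xy}=F^a_{xy}=u_{xy}u_{yx}^{-1}$ satisfies \eqref{A1}, and
\[
a_{xyz}a_{yzx}a_{zxy}=u_{xy}^{-1}(F_{xy}F_{yz}F_{zx})u_{xy}.
\]
So the left side of \eqref{C2} equals $|F_{xy}F_{yz}F_{zx}|=d(F_{xy}F_{yz},F_{xz})$. This is invariant under cyclic permutations of $x,y,z$. Hence \eqref{C2} holds for all triples if and only if \eqref{A2} does.

Every action $F$ arises in this way. Indeed, order $X$ linearly, and take $u_{xy}=F_{xy}$ for $x<y$ and $u_{xy}=e$ otherwise.

{\it Morphisms.} Let $a$ and $b$ correspond to $u$ and $v$. The equation for $f:a\too b$ becomes
\[
u_{yz}f_{yz}v_{yz}^{-1}=u_{yx}f_{xy}v_{yx}^{-1}.
\]
The left side does not involve $x$, and the right side does not involve $z$. So the equation says that both sides equal an element depending only on $y$. This element is necessarily $f_{yy}=\theta_y^{-1}$. In other words,
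\[
f_{xy}=u_{xy}^{-1}\theta_x^{-1}v_{xy}=u_{yx}^{-1}\theta_y^{-1}v_{yx}\qquad\text{for all }x,y.
\]
Thus the morphisms $f$ correspond bijectively to the families $\theta$ satisfying the second equality, which rearranges to $\theta_xF^a_{xy}=F^b_{xy}\theta_y$. The correspondence preserves composition, since $(f_{xx}f'_{xx})^{-1}=\theta'_x\theta_x$.
\end{proof}

Combining this with Corollary \ref{torsor} completes the classification.

\begin{cor}
For every metric group $\G$, the functor $a\mapsto E(F^a)$ is an equivalence $\Hc^1(X;\G)\too\Tor_X^\G$. \qed
\end{cor}

\begin{rem}
This functor is naturally isomorphic to the gluing functor $\beta$ in Proposition 7.5 of \cite{A}. In the notation used there, the isomorphism sends $g\in F^a_x=\G$ to $[(g^{-1})^{xx}_x]$. The gluing relation gives $[g^{xx}_x]=[(gu_{xy})^{xy}_x]$, which turns the distance of $\beta(a)$ into \eqref{D}.
\end{rem}

\end{document}
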